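\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\HH{\mathcal{H}}
\newcommand\KK{\mathcal{K}}
\newcommand\kk{\mathbb{K}}
\newcommand\RR{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\def\R{{\mathcal R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Equality of symbolic and ordinary powers]{On the equality of symbolic and ordinary powers of cover ideals of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a squarefree monomial ideal. Huneke asked how many of the equalities $I^{(s)}=I^s$ have to be checked in order to know all of them. We give answers that depend neither on the number of variables, nor on the number of generators, nor on the height. If every variable lies in at most $D$ minimal primes of height at least four, then $6D+11$ powers suffice, with no condition on the other minimal primes. For a weighted hypergraph of degeneracy $\delta$, we show that consecutive generating degrees of the symbolic Rees algebra have ratio at most $\delta+1$, and that the ratio $\delta$ occurs for every prime $\delta$. We deduce the Conforti--Cornu\'ejols conjecture for some classes of cover ideals. The general conjecture remains open.
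\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with deciding when the symbolic and ordinary powers of an ideal in $R=\kk[x_1,\ldots,x_n]$ coincide. For a radical ideal $I$ of big height $h$, one always has $I^t\subset I^{(t)}$ and $I^{(ht)}\subset I^t$, \cite{ELS,HH}. The distance between the two filtrations is measured by the \textit{resurgence} \cite{BH} and the \textit{asymptotic resurgence} \cite{GHV},
\[
\rho(I)=\sup\Big\{\frac st : I^{(s)}\not\subset I^t\Big\},\qquad
\rho_a(I)=\sup\Big\{\frac st : I^{(sr)}\not\subset I^{tr}\text{ for } r\gg0\Big\}.
\]
Both lie between $1$ and $h$. At the upper end of this range, Bisui, H\`a and Mahato \cite{BHM} have recently proved that $\rho(I)<h$ whenever $h\geq2$, which settles the stable Harbourne conjecture. The lower end is not understood even for monomial ideals.

Every nonzero proper squarefree monomial ideal is the cover ideal $J(\HH)$ of a hypergraph $\HH$, whose edges correspond to the minimal primes. For a graph $G$, Herzog, Hibi and Trung \cite{HHT} showed that all symbolic and ordinary powers of $J(G)$ agree exactly when $G$ is bipartite. Jayanthan, Kumar and Mukundan \cite{JKM} showed that this is also equivalent to $\rho(J(G))=1$ and to $\rho_a(J(G))=1$. For hypergraphs, the Conforti--Cornu\'ejols conjecture predicts that all powers agree exactly when $J(\HH)$ has the packing property, see \cite{CGM,GVV,DDGHN}.

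In connection with this conjecture, Huneke asked for a number $N$, in terms of a squarefree monomial ideal $I$, such that the equality $I^{(s)}=I^s$ for $s\leq N$ forces it for all $s$, \cite[Problem 4.6]{MNB}. For cover ideals of graphs one can take $N=2$. In general, \cite[Theorem 5.6]{HHT} provides an $N$ which is superexponential in $n$. Monta\~no and N\'u\~nez-Betancourt \cite[Theorem 4.8]{MNB} proved that $N=\lceil\mu(I)/2\rceil$ works, where $\mu(I)$ is the minimal number of generators. For a cover ideal, $\mu(I)$ counts the minimal vertex covers, and it can be exponential in $n$ even when $\HH$ is very sparse.

We show that $N$ is controlled by the number of edges at a single vertex. Let $\Delta_r(\HH)$ be the largest number of edges of size at least $r$ through one vertex. Let $\Delta(\HH)=\Delta_1(\HH)$, and let $\delta(\HH)$ be the degeneracy of $\HH$ (see Section 2).

\begin{theorem}[Theorem \ref{main}]\label{1.1}
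Let $\HH$ be a hypergraph, and let $N$ be any one of the numbers
\[
\delta(\HH)+1,\qquad \Delta(\HH),\qquad \max\{2,\Delta_3(\HH)+1\},\qquad 6\Delta_4(\HH)+11 .
\]
If $J(\HH)^{(s)}=J(\HH)^s$ for all $s\leq N$, then $J(\HH)^{(s)}=J(\HH)^s$ for all $s\geq1$.
\end{theorem}

The third bound specializes to $N=2$ for graphs. The fourth places no restriction on the edges of size at most three. None of the four involves the size of the largest edge. For instance, seven powers suffice for the ideal of dominating sets of any planar graph (Example \ref{dominating}).

The first bound is a special case of a statement about the whole symbolic Rees algebra, in which the components may have multiplicities. The generating degrees of this algebra enter resurgence estimates such as \cite[Theorem 3.1]{JKM}. We prove that there are no long gaps between them.

\begin{theorem}[Theorem \ref{gap}, Proposition \ref{sharp}]\label{1.2}
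Let $I=\bigcap_{e\in E(\HH)}P_e^{a_e}$ with $a_e\geq1$. Let $1=d_1<d_2<\cdots$ be the degrees in which the symbolic Rees algebra of $I$ has minimal generators. Then
\[
d_{i+1}\leq(\delta(\HH)+1)\,d_i\quad\text{for all } i .
\]
For every prime $p$, there is such an ideal with $\delta(\HH)=p$ and $d_2=p$.
\end{theorem}

Thus, if no generator appears in the degrees from $m+1$ to $(\delta(\HH)+1)m$, then none appears later. Our last result concerns the packing problem. The \textit{core} of $\HH$ is its largest induced subhypergraph in which every vertex lies in at least two edges.

\begin{theorem}[Theorem \ref{packing}, Theorem \ref{rho=1}]\label{1.3}
The Conforti--Cornu\'ejols conjecture holds for $J(\HH)$ if, in the core of $\HH$, either the edges of size at least three are pairwise disjoint, or every vertex lies in exactly two edges. If $\Delta(\HH)\leq2$, then the equality of all powers is also equivalent to $\rho(J(\HH))=1$ and to $\rho_a(J(\HH))=1$.
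\end{theorem}

These results fall short of the Conforti--Cornu\'ejols conjecture. We also do not obtain a value of $N$ depending on the big height alone when the big height is at least four.

Our proofs start from a monomial of $I^{(k)}\setminus I^k$ which enters $I^k$ after a small change, and attach a minimal prime to each of the resulting $k$ factors. Similar configurations occur in Guenin's proof \cite{Gue} of Seymour's theorem \cite{Sey} on binary clutters. The count of incidences in a basis in Theorem \ref{delta4} is in the spirit of Lehman's work \cite{Leh} on minimally nonideal matrices. We do not use the results of these three papers.

Section 2 fixes the terminology. Section 3 treats the generating degrees of symbolic Rees algebras, and Section 4 contains the proof of Theorem \ref{1.1}. The applications to the packing problem and to resurgence are in Section 5.

\section{Preliminaries}

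A \textbf{hypergraph} $\HH$ consists of a finite vertex set $V(\HH)$ and a set $E(\HH)$ of nonempty subsets of $V(\HH)$, called edges, none of which contains another. The \textbf{degree} of a vertex is the number of edges containing it. For $U\subset V(\HH)$, the \textbf{induced subhypergraph} $\HH[U]$ has vertex set $U$, and its edges are the edges of $\HH$ contained in $U$. The \textbf{degeneracy} $\delta(\HH)$ is the least integer $d$ such that $\HH[U]$ has a vertex of degree at most $d$ for every nonempty $U$. Clearly $\delta(\HH)\leq\Delta(\HH)$. We write $G(\HH)$ for the graph on $V(\HH)$ in which two vertices are adjacent when they lie in a common edge of $\HH$. A \textbf{vertex cover} is a set of vertices meeting every edge.

Let $\kk$ be any field, let $V(\HH)=\{x_1,\ldots,x_n\}$, and assume that $E(\HH)\neq\emptyset$. For an edge $e$, put $P_e=(x:x\in e)\subset R$. Given positive integer weights $a=(a_e)_{e\in E(\HH)}$, set
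\[
J(\HH,a)=\bigcap_{e\in E(\HH)}P_e^{a_e},\qquad\text{so that}\qquad
J(\HH,a)^{(s)}=\bigcap_{e\in E(\HH)}P_e^{sa_e}.
\]
When all the weights are $1$, this is the \textbf{cover ideal} $J(\HH)$. Induced subhypergraphs inherit the weights. The \textbf{symbolic Rees algebra} of an ideal $I$ is $\R_s(I)=\bigoplus_{j\geq0}I^{(j)}t^j$.

For $c:V(\HH)\to\mathbb{Z}_{\geq0}$ and $X\subset V(\HH)$, write $c(X)=\sum_{x\in X}c(x)$. Let $\one_X$ be the indicator vector of $X$, and let $\one_x=\one_{\{x\}}$. Following \cite{HHT}, we call $c$ a \textbf{cover of order $s$}, or an \textbf{$s$-cover}, if $c(e)\geq sa_e$ for every edge $e$. The $s$-covers are the exponent vectors of the monomials in $J(\HH,a)^{(s)}$.

For $k\geq2$, we call a $k$-cover \textbf{decomposable} if it is the sum of an $s$-cover and a $(k-s)$-cover for some $0<s<k$, and \textbf{indecomposable} otherwise. Unlike \cite{HHT}, we do not allow a summand of order zero. The $R$-algebra $\R_s(J(\HH,a))$ has a minimal generator in degree $k\geq2$ if and only if there is an indecomposable $k$-cover.

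A squarefree monomial ideal of height $g$ is \textbf{K\"onig} if it contains $g$ pairwise coprime monomials. It has the \textbf{packing property} if every nonzero proper ideal obtained from it by setting some variables equal to $0$ and some equal to $1$ is K\"onig. If $I^{(s)}=I^s$ for all $s$, then $I$ has the packing property. The Conforti--Cornu\'ejols conjecture is the converse, see \cite{DDGHN,MNB}.

\section{generating degrees of symbolic Rees algebras}

In this section, $\HH$ carries arbitrary weights $a$, and $1=d_1<d_2<\cdots$ are the degrees of the minimal generators of $\R_s(J(\HH,a))$. We first pass to an induced subhypergraph on which the indecomposable covers of a given order are bounded.

\begin{lemma}\label{critical}
Let $m=d_i$, $k=d_{i+1}$ and $A=\max_e a_e$. Let $U\subset V(\HH)$ be minimal such that $\KK=\HH[U]$ has an indecomposable $k$-cover. Then $U\neq\emptyset$, and the following hold.
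\begin{enumerate}
\item Every indecomposable $k$-cover $c$ of $\KK$ satisfies $c(x)<kA$ for all $x\in U$.
\item Every decomposable $k$-cover of $\KK$ can be written as $b_1+\cdots+b_q$, where $b_j$ is an $s_j$-cover of $\KK$, $1\leq s_j\leq m$ and $s_1+\cdots+s_q=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a hypergraph without edges every $k$-cover is decomposable. Hence $U\neq\emptyset$.

(1) Suppose that $c(x)\geq kA$. By the minimality of $U$, the restriction of $c$ to $U\setminus\{x\}$ equals $b+b'$, where $b$ is an $s$-cover and $b'$ is a $(k-s)$-cover of $\HH[U\setminus\{x\}]$, with $0<s<k$. Setting $b(x)=sA$ and $b'(x)=c(x)-sA$ gives a decomposition of $c$, a contradiction.

(2) It is enough to write an $s$-cover $b$ of $\KK$, with $0<s<k$, as a sum of covers whose orders lie in $[1,m]$ and add up to $s$. Extend $b$ to an $s$-cover of $\HH$ by giving it the value $sA$ outside $U$. Since $\HH$ has no indecomposable cover of order strictly between $m$ and $k$, repeated decomposition writes the extension as such a sum. Now restrict to $U$.
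\end{proof}

\begin{theorem}\label{gap}
With the notation of Lemma \ref{critical}, every vertex of $\KK$ lies in at least $k/m-1$ edges of $\KK$ whose indicator vectors are linearly independent. Consequently,
\[
d_{i+1}\leq(\delta(\HH)+1)\,d_i\qquad\text{and}\qquad d_{i+1}\leq(\delta(G(\HH))+2)\,d_i .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{critical}(1), there is an indecomposable $k$-cover $c$ of $\KK$ which is maximal for the componentwise order. Let $x\in U$. Then $c+\one_x$ is a decomposable $k$-cover. Write $c+\one_x=b_1+\cdots+b_q$ as in Lemma \ref{critical}(2), and note that $q\geq k/m$.

The inequality $b_j\leq c$ fails only if $b_j(x)=c(x)+1$, and this happens for at most one $j$. So we may assume that $b_j\leq c$ for all $j<q$. Fix $j<q$. Since $c$ is indecomposable, the nonnegative vector $c-b_j$ is not a $(k-s_j)$-cover. Hence $\KK$ has an edge $e_j$ with
\[
(k-s_j)a_{e_j}\geq (c-b_j)(e_j)+1\geq(c+\one_x-b_j)(e_j)=\sum_{l\neq j}b_l(e_j)\geq(k-s_j)a_{e_j}.
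\]
Equality holds throughout. Therefore $x\in e_j$, and $b_l(e_j)=s_la_{e_j}$ for all $l\neq j$. Since $\sum_l b_l(e_j)=c(e_j)+1>ka_{e_j}$, we also get $b_j(e_j)>s_ja_{e_j}$.

It follows that the matrix
\[
\Big(\frac{b_l(e_j)}{s_l}-\frac{b_q(e_j)}{s_q}\Big)_{1\leq l,j<q}
\]
is diagonal with positive diagonal entries. Thus $\one_{e_1},\ldots,\one_{e_{q-1}}$ are linearly independent, which is the first assertion.

Taking $x$ of least degree in $\KK$ gives $k/m-1\leq\delta(\HH)$. The vectors $\one_{e_j}$ are supported on $x$ and its neighbors in $G(\HH)[U]$. Taking $x$ of least degree in that graph gives $k/m-1\leq\delta(G(\HH))+1$.
\end{proof}

\begin{corollary}\label{stop}
Let $m\geq1$. If $\R_s(J(\HH,a))$ has no minimal generator of degree $d$ with $m<d\leq(\delta(\HH)+1)m$, then it is generated in degrees at most $m$.
\end{corollary}

\begin{proof}
Let $d_i$ be the largest generating degree not exceeding $m$. If $d_{i+1}$ existed, it would lie in the excluded range by Theorem \ref{gap}.
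\end{proof}

The ratio $\delta(\HH)+1$ is attained by the hypergraph with edges $\{x_1,x_2\}$, $\{x_2,x_3\}$ and $\{x_1,x_3,x_4\}$. It has degeneracy one, and $x_1x_2x_3\in J(\HH)^{(2)}\setminus J(\HH)^2$. The next result shows that the bound is within one of the truth for arbitrarily large degeneracy. The ideal in it defines the coordinate points of $\mathbb{P}^p$, each with multiplicity $(p-1)!$.

\begin{proposition}\label{sharp}
Let $p$ be a prime. Let $\HH$ consist of all $p$-subsets of a set $V$ of $p+1$ vertices, give every edge the weight $a=(p-1)!$, and let $I=J(\HH,a)$. Then $\delta(\HH)=p$, $I^{(s)}=I^s$ for $s<p$, and $I^{(p)}\neq I^p$.
\end{proposition}

\begin{proof}
Every vertex has degree $p$, so $\delta(\HH)=p$. If $b$ is a $1$-cover, then summing over the edges gives $p\,b(V)\geq(p+1)a$. The inequality is strict because $p\nmid(p+1)a$. Hence the $p$-cover $(a,\ldots,a)$ is not a sum of $p$ covers of order one, and $I^{(p)}\neq I^p$.

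Now let $c$ be an $s$-cover with $1\leq s<p$, and put $\theta=c(V)-sa$. The cover conditions say that $c(x)\leq\theta$ for all $x$. Write $\theta=\theta_1+\cdots+\theta_s$ with nonnegative integers $\theta_j$ that differ by at most one. It suffices to write $c=b_1+\cdots+b_s$ with $b_j(V)=a+\theta_j$ and $0\leq b_j(x)\leq\theta_j$, since each $b_j$ is then a $1$-cover.

Consider the network with arcs of capacity $c(x)$ from a source to each $x\in V$, of capacity $\theta_j$ from each $x$ to each $j\in\{1,\ldots,s\}$, and of capacity $a+\theta_j$ from each $j$ to a sink. We need an integral flow of value $c(V)=sa+\theta$. By the max-flow min-cut theorem, it exists provided that
\begin{equation}\label{cut}
c(X)\leq\sum_{j=1}^s\min\{r\theta_j,\;a+\theta_j\}\qquad\text{for all } X\subset V,\text{ where } r=|X|.
\end{equation}
We know that $c(X)\leq\min\{r\theta,\,sa+\theta\}$. So \eqref{cut} holds as soon as the minimum is attained by the first term for all $j$, or by the second term for all $j$.

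This is clear for $r\leq1$. For $2\leq r\leq p$, the number $a/(r-1)$ is an integer, so the $\theta_j$ are all at most, or all at least, this number. Let $r=p+1$. By Wilson's theorem, $a=pv-1$ for an integer $v$. From $c(V)\leq(p+1)\theta$ we get $\theta\geq sa/p=sv-s/p$, and hence $\theta\geq sv$. Therefore $p\theta_j\geq pv>a$ for all $j$, and the second term is always the minimum.
\end{proof}

\section{equality of powers of cover ideals}

From now on all weights are equal to $1$. A $1$-cover can then be replaced by the indicator vector of its support. This will allow us to disregard the edges of size two, and then those of size three.

\begin{notation}\label{notn}
Assume that $J(\HH)^{(s)}\neq J(\HH)^s$ for some $s$, and let $k=d_2$ be the least such $s$. Let $\KK=\HH[U]$ be as in Lemma \ref{critical}, with $m=A=1$. For a vector $b$ on $U$, let $n_i(b)$ be the number of its entries equal to $i$. Fix an indecomposable $k$-cover $c$ of $\KK$ for which $(n_0(c),n_1(c),\ldots,n_{k-1}(c))$ is lexicographically smallest, and let $W$ be its support. Then
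\begin{equation}\label{range}
1\leq c(x)\leq k-1\qquad\text{for all } x\in W,
\end{equation}
and $c+\one_x$ is decomposable for every $x\in U$. Edges and vertex covers in Lemma \ref{diagonal}, Proposition \ref{delta3} and Theorem \ref{delta4} are those of $\KK$. An edge $e$ is \textbf{tight} if $c(e)=k$.
\end{notation}

\begin{lemma}\label{diagonal}
Let $x\in W$, and let $c'\leq c+\one_x$ be a decomposable $k$-cover of $\KK$. Then there are vertex covers $\Gamma_1,\ldots,\Gamma_k\subset W$ with $\sum_j\one_{\Gamma_j}\leq c'$, and distinct edges $e_1,\ldots,e_k$ containing $x$, such that:
\begin{enumerate}
\item $c'(e_j)=c(e_j)+1$ for all $j$;
\item $|\Gamma_i\cap e_j|=1$ for $i\neq j$, and $|\Gamma_j\cap e_j|=c(e_j)-k+2\geq2$;
\item $|\Gamma_j\cap f|=1$ for all $j$ and every tight edge $f$ with $x\notin f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{critical}(2), $c'$ is a sum of $k$ covers of order one. Let $\Gamma_1,\ldots,\Gamma_k$ be their supports. Since $x\in W$, we have $\Gamma_j\subset W$, that is, $\one_{\Gamma_j}\leq c$. As $c$ is indecomposable, $c-\one_{\Gamma_j}$ is not a $(k-1)$-cover. So there is an edge $e_j$ with
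\[
k-2\geq c(e_j)-|\Gamma_j\cap e_j|\geq c'(e_j)-1-|\Gamma_j\cap e_j|\geq\sum_{i\neq j}|\Gamma_i\cap e_j|-1\geq k-2 .
\]
Equality throughout gives (1) and (2). By (1) we have $x\in e_j$, and by (2) the edges $e_j$ are distinct. If $f$ is tight and $x\notin f$, then $\sum_j|\Gamma_j\cap f|\leq c'(f)\leq k$, which gives (3).
\end{proof}

\begin{proposition}\label{delta3}
We have $k\leq\Delta(\KK)$. If $k\geq3$, then $k\leq\Delta_3(\KK)+1$.
\end{proposition}

\begin{proof}
The first inequality follows from Lemma \ref{diagonal} with $c'=c+\one_x$, for any $x\in W$.

Let $k\geq3$. Let $T$ be the graph on $W$ formed by the tight edges of size two; by \eqref{range}, these edges are contained in $W$. Choose $x\in W$ which is not a cut vertex of $T$, and apply Lemma \ref{diagonal} with $c'=c+\one_x$. It suffices to show that at most one $e_j$ has size two.

Suppose that $e_1=\{x,y\}$ and $e_2=\{x,z\}$. By part (2) of the lemma, both edges are tight, $x,y\in\Gamma_1$ and $z\notin\Gamma_1$. By the choice of $x$, there is a path from $y$ to $z$ in $T\setminus x$. By part (3), every $\Gamma_j$ contains exactly every other vertex of this path. Looking at $\Gamma_1$, we see that the path has odd length. Hence $\Gamma_3$ contains exactly one of $y$ and $z$. This contradicts $|\Gamma_3\cap e_1|=|\Gamma_3\cap e_2|=1$.
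\end{proof}

For edges of size three, a dimension count takes the place of the choice of a non-cut vertex. Vertices on which $c$ is large would spoil this count. We therefore lower $c$ at some of them while raising it at $x$. This is the reason for the lexicographic choice in Notation \ref{notn}.

\begin{theorem}\label{delta4}
We have $k\leq6\Delta_4(\KK)+11$.
\end{theorem}

\begin{proof}
Put $D=\Delta_4(\KK)$ and $\theta=\lceil k/2\rceil$. Call a vertex $y\in W$ \textit{light} if $c(y)\leq\theta$, and \textit{heavy} otherwise. Let $L$ be the set of light vertices. If an edge $e$ contains exactly $r\geq2$ heavy vertices, then
\begin{equation}\label{heavy}
c(e)\geq r(\theta+1)\geq k+r .
\end{equation}
So a tight edge contains at most one heavy vertex. By \eqref{range}, every edge meets $W$ in at least two vertices, and hence a tight edge contains a light vertex. Moreover, $L\neq\emptyset$. Otherwise $c-\one_W$ would be a $(k-1)$-cover by \eqref{heavy}, and $c$ would be decomposable.

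\smallskip\noindent
\textbf{Step 1: the choice of a vertex.} Call an edge \textit{small} if it is tight and has size at most three. Call a heavy vertex \textit{exceptional} if it lies in a tight edge of size at least four. Each such edge contains a light vertex and at most one heavy vertex. Hence there are at most $D|L|$ exceptional vertices.

For an edge $e$, let $\bar e=\one_{e\cap W}\in\RR^W$. Consider the following vectors:
\begin{enumerate}
\item[(a)] $\bar e$, where $e$ is a small edge without a heavy vertex;
\item[(b)] $\bar e-\bar f$, where $e$ and $f$ are small edges with the same heavy vertex;
\item[(c)] for each exceptional vertex $y$ that lies in a small edge, the vector $\bar e$ of one chosen small edge $e$ containing $y$.
\end{enumerate}
The vectors in (a) and (b) are supported on $L$. Choose among them a basis of their span, and fix an expression of type (a) or (b) for each basis vector. Let $\mathcal F$ consist of this basis together with the vectors in (c), and let $E$ be the span of $\mathcal F$.

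Say that a member of $\mathcal F$ \textit{involves} a vertex if that vertex lies in an edge of its expression. There are at most $|L|$ members of type (a) or (b), each involving at most four light vertices. There are at most $D|L|$ members of type (c), each involving at most two light vertices. By averaging, we can fix $x\in L$ which is involved in at most $2D+4$ members of $\mathcal F$.

\smallskip\noindent
\textbf{Step 2: a decomposable cover close to $c$.} Let $Y$ be the set of heavy vertices $y$ such that $y$ lies in some tight edge, and every tight edge containing $y$ also contains $x$. Put
\[
c'=c+\one_x-\one_Y .
\]
We check that $c'(e)\geq k$ for every edge $e$. This is clear if $e\cap Y=\emptyset$, and it follows from \eqref{heavy} if $e$ has at least two heavy vertices. In the remaining case $|e\cap Y|=1$, and either $c(e)\geq k+1$ or $x\in e$. Thus $c'$ is a $k$-cover.

Each $y\in Y$ shares a tight edge with $x$. Hence $c(x)\leq k-c(y)\leq\theta-1$, and $c'(y)\geq\theta>c(x)$. Therefore $n_i(c')=n_i(c)$ for $i<c(x)$, whereas $n_i(c')=n_i(c)-1$ for $i=c(x)$. By the choice of $c$, the cover $c'$ is decomposable. Let $\Gamma_j$ and $e_j$ be given by Lemma \ref{diagonal}.

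At most $c(x)+1\leq\theta+1$ of the sets $\Gamma_j$ contain $x$, so at least $\lfloor k/2\rfloor-1$ of them do not. If $x\notin\Gamma_j$, then $|e_j|\geq3$, because $x\in e_j$ and $|\Gamma_j\cap e_j|\geq2$. At most $D$ of the edges $e_j$ have size at least four. Hence the set $S=\{j: x\notin\Gamma_j,\ |e_j|=3\}$ satisfies
\begin{equation}\label{lower}
|S|\geq\lfloor k/2\rfloor-1-D .
\end{equation}
For $j\in S$ we have $|\Gamma_j\cap e_j|=2$. So $e_j$ is tight by Lemma \ref{diagonal}(2), and it is a small edge.

\smallskip\noindent
\textbf{Step 3: the dimension count.} For $i\in S$, define a linear form on $\RR^W$ by
\[
\varphi_i(u)=\sum_{y\in W}u(y)\Big(\one_{\Gamma_i}(y)-\frac{c(y)}k\Big).
\]
For a tight edge $e$, we have $\varphi_i(\bar e)=|\Gamma_i\cap e|-1$. By Lemma \ref{diagonal}, $\varphi_i(\bar f)=0$ for every tight edge $f$ with $x\notin f$, and the matrix $(\varphi_i(\bar e_j))_{i,j\in S}$ is the identity.

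For each $j\in S$, we now find $u_j\in E$ such that $\varphi_i(u_j)=\varphi_i(\bar e_j)$ for all $i\in S$. If $e_j$ has no heavy vertex, then $\bar e_j\in E$ by (a). If it has an exceptional vertex, then $\bar e_j\in E$ by (b) and (c). In both cases we take $u_j=\bar e_j$. Otherwise, $e_j$ has a heavy vertex $y$ which is not exceptional. Since $c'(e_j)=c(e_j)+1$, we have $y\notin Y$. So some tight edge $f$ contains $y$ but not $x$, and $f$ is small because $y$ is not exceptional. We take $u_j=\bar e_j-\bar f$, which lies in $E$ by (b).

Hence the forms $\varphi_i$, $i\in S$, are linearly independent on $E$. They all vanish on the members of $\mathcal F$ that do not involve $x$, and these members span a subspace of codimension at most $2D+4$ in $E$. Thus $|S|\leq2D+4$. Together with \eqref{lower}, this gives $\lfloor k/2\rfloor\leq3D+5$, that is, $k\leq6D+11$.
\end{proof}

We can now prove the main result.

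\begin{theorem}\label{main}
Let $\HH$ be a hypergraph such that $J(\HH)^{(s)}\neq J(\HH)^s$ for some $s$. Then the least such $s$ is at most
\[
\min\big\{\delta(\HH)+1,\ \Delta(\HH),\ \max\{2,\Delta_3(\HH)+1\},\ 6\Delta_4(\HH)+11\big\}.
\]
\end{theorem}

\begin{proof}
The first bound is Theorem \ref{gap} with $i=1$. The others follow from Proposition \ref{delta3} and Theorem \ref{delta4}, since $\Delta_r(\KK)\leq\Delta_r(\HH)$ for every $r$.
\end{proof}

\begin{example}
For the edge ideal of the cycle $C_{2k-1}$, the symbolic and ordinary powers first differ at the exponent $k$, see \cite[Section 4]{MNB}. For $k=2,3,4$, the minimal vertex covers of this cycle are the $2k-1$ rotations of one set of size $k$. So every variable lies in exactly $k$ minimal primes, and the bound $\Delta(\HH)$ is attained in these three cases.
\end{example}

\begin{example}\label{dominating}
Let $G$ be a planar graph, and let $\HH$ consist of the inclusion-minimal closed neighborhoods $N[v]$. Then $J(\HH)$ is generated by the monomials of the dominating sets of $G$. Neither the big height nor the maximum degree is bounded in this family. However, every edge of $\HH[U]$ is of the form $N[v]$ with $v\in U$. For $U\neq\emptyset$, the sizes of these edges therefore add up to at most $|U|+2|E(G[U])|<7|U|$. Hence $\delta(\HH)\leq6$, and the first seven powers decide the equality of all powers.
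\end{example}

\section{the packing problem and resurgence}

It is known that the packing property forces the equality of the second powers, see \cite{CGM,DDGHN}. The bounds of Section 4 therefore yield the Conforti--Cornu\'ejols conjecture whenever they reduce the question to the square.

Let $\HH^\circ$ denote the core of $\HH$. It is the subhypergraph induced on the union of all sets $U$ such that every vertex of $\HH[U]$ has degree at least two. It may be empty, in which case we set $\Delta_r(\HH^\circ)=0$.

\begin{theorem}\label{packing}
Suppose that $\Delta_3(\HH^\circ)\leq1$ or $\Delta(\HH^\circ)\leq2$. Then the following are equivalent:
\begin{enumerate}
\item $J(\HH)^{(s)}=J(\HH)^s$ for all $s\geq1$;
\item $J(\HH)$ has the packing property;
\item $J(\HH)^{(2)}=J(\HH)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) was recalled in Section 2.

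(2)$\Rightarrow$(3). We recall the standard argument. Let $b$ be a $2$-cover, and put $Z=\{x:b(x)=0\}$ and $Y=\{x:b(x)\geq2\}$. If $Y$ is a vertex cover, then $b\geq2\cdot\one_Y$ is decomposable. Otherwise, set the variables in $Z$ equal to $0$ and those in $Y$ equal to $1$. This gives the ideal $\bigcap_{e\cap Y=\emptyset}P_{e\setminus Z}$, which has height at least two. By (2), it contains two coprime monomials, with supports $\Gamma_1$ and $\Gamma_2$ disjoint from $Y\cup Z$. Then $\Gamma_1\cup Y$ and $\Gamma_2\cup Y$ are vertex covers of $\HH$, and $b\geq\one_{\Gamma_1\cup Y}+\one_{\Gamma_2\cup Y}$.

(3)$\Rightarrow$(1). Suppose that (1) fails, and use Notation \ref{notn}. By (3), $k\geq3$. By Theorem \ref{gap}, every vertex of $\KK$ has degree at least $k-1\geq2$. So $\KK$ is an induced subhypergraph of $\HH^\circ$. Proposition \ref{delta3} now gives $\Delta(\HH^\circ)\geq3$ and $\Delta_3(\HH^\circ)\geq2$, contrary to the hypothesis.
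\end{proof}

In a graph, every edge has two vertices. Under the transposed condition, we obtain the counterpart of the characterization of bipartite graphs in \cite[Section 4]{JKM}.

\begin{theorem}\label{rho=1}
Let $\Delta(\HH)\leq2$. Then $\rho_a(J(\HH))=1$ if and only if $\rho(J(\HH))=1$ if and only if $J(\HH)^{(s)}=J(\HH)^s$ for all $s\geq1$.
\end{theorem}

\begin{proof}
The equality of all powers gives $\rho(J(\HH))=1$, and $1\leq\rho_a(J(\HH))\leq\rho(J(\HH))$. So it remains to show that $\rho_a(J(\HH))>1$ when some powers differ.

Use Notation \ref{notn}. By Proposition \ref{delta3}, $k=2$, and hence $c=\one_W$. By Lemma \ref{diagonal}, every $x\in W$ lies in exactly two edges of $\KK$. Form the multigraph $M$ with vertex set $E(\KK)$ in which each $x\in W$ joins the two edges containing it. Since $c$ is a $2$-cover, all degrees in $M$ are at least two.

The edges of a connected loopless multigraph other than an odd cycle can be colored with two colors so that both colors occur at every vertex of degree at least two, \cite[Lemma 6.1.1]{BM}. Such a coloring of $M$ would decompose $c$. Hence some component of $M$ is an odd cycle. Let $C\subset W$ be its edge set, with $|C|=2l+1$.

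Extend $c$ to a $2$-cover $\tilde c$ of $\HH$ by giving it the value $2$ outside $U$. A vertex cover of $\HH$ contained in the support of $\tilde c$ must meet the $2l+1$ edges of $\KK$ on this cycle, so it contains at least $l+1$ elements of $C$. Consequently, if the monomial with exponent vector $s\tilde c$ lies in $J(\HH)^t$, then $t(l+1)\leq s(2l+1)$. Thus $J(\HH)^{(2sr)}\not\subset J(\HH)^{tr}$ for all $r\geq1$ whenever $2s/t<(2l+2)/(2l+1)$. Hence $\rho_a(J(\HH))\geq(2l+2)/(2l+1)>1$.
\end{proof}

The proof of Theorem \ref{delta4} uses the fact that an edge $e_j$ of size three with $x\notin\Gamma_j$ is tight. For an edge of size four, Lemma \ref{diagonal} also permits $|\Gamma_j\cap e_j|=3$ and $c(e_j)=k+1$, and the dimension count does not detect such edges. We have not been able to overcome this, and we leave the following question open.

\begin{question}
For $h\geq4$, is there a number $N(h)$ such that every squarefree monomial ideal $I$ of big height $h$ with $I^{(s)}=I^s$ for all $s\leq N(h)$ satisfies $I^{(s)}=I^s$ for all $s$?
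\end{question}

\end{document}
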